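# The exact asymptotic space of additive sliding-window sums, in constant time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor 1+o(1), the deterministic space needed to approximate suffix sums over a window of n items from {0,…,ℓ} with additive error δ. For all δ ≤ nℓ/5 it is n·h(ℓ/δ) + 2 lg n bits, where h is a computable covering rate. This space is attained with constant worst-case update and query time. Earlier bounds matched only for special ratios ℓ/δ, and only when the logarithmic term was negligible.

## 1. Problem and results

In the problem Sum(n,ℓ,δ), items from {0,…,ℓ} arrive one at a time, after an all-zero history. Let σ_i be the sum of the last i items. A query i ∈ {1,…,n} must return a number R with R ≤ σ_i < R+δ. If R is valid then so is ⌈R⌉, so answers may be taken to be integers. Write

$$a=\ell/\delta,\qquad E=na,\qquad m=\min(n,E),\qquad \lambda=\lg(2m).$$

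Algorithms are deterministic. Space is the number of bits kept between operations, including lookup tables and any clock. Upper bounds use a word RAM with Θ(lg(2nℓ))-bit words and O(1) scratch registers. The program may contain O(1) constants depending on (n,ℓ,δ). Lower bounds hold for arbitrary automata. All implied constants are absolute.

### Previous results

Define

$$(h^-(a),\,h^+(a))=\begin{cases}\big(1/\lceil 1/a\rceil,\ 1/\lfloor 1/a\rfloor\big)&a\le1,\\ \big(\lg(\lfloor a\rfloor+1),\ \lg(\lceil a\rceil+1)\big)&a\ge1.\end{cases}$$

Ben Basat, Jo, Satti and Ugare [1] (see also [2]) give a constant-time algorithm using (1+o(1))nh⁺(a)+O(lg n) bits, and a lower bound of nh⁻(a)−O(1) bits. They conclude that their algorithm is *succinct*, meaning optimal up to a factor 1+o(1), under two conditions:

1. a or 1/a is an integer or tends to infinity;
2. E = ω(lg n).

Without the first condition, the gap between h⁻ and h⁺ can be a factor of 2.

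Ben Basat, Einziger, Friedman and Kassner [3] treat the fixed query i=n and prove a lower bound of ⌊lg n⌋. For bit streams they use E+2 lg n+O(1) bits, which they show is within a factor 3+o(1) of optimal. I know of no later improvement of these bounds.

### New results

Let

$$P_n(a)=\{(S_1,\dots,S_n)\in\mathbb R^n:\ 0\le S_t-S_{t-1}\le a\text{ for all }t,\text{ where }S_0=0\}.$$

A *box* is a set c+[0,1)ⁿ, with *corner* c. Let N(X) be the least number of boxes covering X, and put

$$h(a)=\lim_{n\to\infty}\tfrac1n\lg N(P_n(a)).$$

The main theorem removes both conditions of [1].

**Theorem 1.** Let δ ≤ nℓ/5.

(a) Every algorithm for Sum(n,ℓ,δ) needs at least nh(a) + 2 lg n − 4 lg E − O(1) bits, even if it only answers the query i=n.

(b) There is an algorithm with O(1) worst-case update and query time that uses (1+O(λ^{−1/4}))·nh(a) + 2 lg n bits.

As n→∞, both bounds are **(1±o(1))(nh(a) + 2 lg n)**, uniformly in ℓ and δ.

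Some restriction on δ is necessary. For δ=nℓ it suffices to remember whether the last item was zero.

**Theorem 2.** The rate h(a) is computable to any precision, and h(a) ≤ a. Moreover:

(a) If neither a nor 1/a is an integer, then h⁻(a) < h(a) < h⁺(a).

(b) h(k+½) = ½ lg((k+1)(k+2)) for every integer k ≥ 0.

(c) |h(a) − lg(1+a)| = O(a⁻²) as a→∞. By (b), this order is sharp.

So at every fixed ratio left open in [1], both leading constants improve strictly. For ℓ=3 and δ=2, the previous bounds were 1 and 1.585 bits per item, and the true value is ½ lg 6 ≈ 1.292. For a just above ½, the space of [1] is nearly halved. Theorem 1 also closes the factor-3 gap of [3] for bit streams.

## 2. The covering rate

Throughout, a>0 is rational, r=⌈1/a⌉, κ=lg(1+a) and h=h(a). Define K_n(a) and K_n⁺(a) like P_n(a), but allowing any S_0∈[0,1) and any S_0∈[0,2), respectively.

A *fractional cover* of X is a finite measure on corners such that every point of X lies in boxes of total measure at least 1. Let τ(X) be the infimum of the masses of such measures. Using fractional covers to study ε-entropy is classical [5].

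**Lemma 3.** Let a=p/q, not necessarily in lowest terms, and let X be P_n, K_n or K_n⁺. Let X° be the set of points of X on the grid (ℤ/q)ⁿ. Then N(X) and τ(X) are the integral and fractional optima of the finite problem of covering X° by boxes with grid corners. In particular, τ(X) is attained, and the greedy algorithm finds a cover with at most τ(X)(1+ln|X°|) boxes.

*Proof.* Rounding a corner up to the grid does not change which grid points its box contains. Conversely, rounding a point of X down gives a point of X°, and a box with a grid corner contains both points or neither. The last assertion is Lovász's bound for greedy set cover [6]. ∎

**Lemma 4.** The limit h exists and equals lim (1/n) lg τ(P_n). For all n,

$$N(K_n)\ge2^{nh},\qquad N(P_n)\ge 2^{(n-r)h},\qquad \tau(P_n)\le2^{nh},\qquad \tau(K_n^+)\le2^{(n+2r)h}.$$

*Proof.* A box for the first n coordinates confines S_n to a half-open unit interval. Hence N(K_{n+n'}) ≤ N(K_n)N(K_{n'}). By Fekete's lemma, (1/n) lg N(K_n) converges to its infimum.

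The sets K_n and K_n⁺ lie in the projections of P_{n+r} and P_{n+2r}, respectively, onto the last n coordinates. Also P_n ⊆ K_n. Thus N(K_{n−r}) ≤ N(P_n) ≤ N(K_n) for n>r. This gives the existence of h and the first two inequalities.

Now take a fractional cover of P_{n+n'} and any S∈P_n. The boxes whose first n coordinates contain S fractionally cover a translate of P_{n'} in the remaining coordinates. Their mass is therefore at least τ(P_{n'}). Projecting onto the first n coordinates gives τ(P_{n+n'}) ≥ τ(P_n)τ(P_{n'}).

So (1/n) lg τ(P_n) converges to its supremum. The limit is h by Lemma 3, since |P_n°|=(p+1)ⁿ. The last two inequalities follow. ∎

In particular, h lies between (lg τ(P_n))/n and (lg N(K_n))/n. Both quantities are computable and converge to h, so h is computable.

The next lemma is the corridor argument of Kolmogorov and Tikhomirov [4]. It also underlies the algorithms of [1,3].

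**Lemma 5.** Let f be nondecreasing and a-Lipschitz on [0,T], with aT ≤ 1. Put A=⌊f(0)⌋ and β=⌊f(T)⌋−A∈{0,1}. Then f(t)∈[A+βat, A+βat+1) for all t.

*Proof.* This is clear if β=0. If β=1, then f(t) ≤ f(0)+at < A+1+at and f(t) ≥ f(T)−a(T−t) ≥ A+at. ∎

For a=p/q, interpolate a path in K_q(a) linearly and cut [0,q] into p pieces of length 1/a. By Lemma 5, the p bits β determine a box containing the path. So N(K_q) ≤ 2^p, and h ≤ a.

Lemma 4 with n=1 gives lg(⌊a⌋+1) ≤ h ≤ lg(⌈a⌉+1). Projecting onto every r-th coordinate gives

$$h(a)\ge h(ra)/r\ge 1/r.\tag{1}$$

We will use the following consequences:

$$\frac a{1+a}\le h\le a,\qquad \kappa-1\le h\le2\kappa,\qquad h=\Theta(\kappa),\qquad nh\ge \frac m2.\tag{2}$$

Also, rh ≤ 2 when a ≤ 1.

## 3. The lower bound: proof of Theorem 1(a)

From any state we can append n−i zeros and query the full window. Hence the state determines a valid answer for every σ_i, and so determines a box containing (σ_1,…,σ_n)/δ. These vectors range over all points of P_n(a) on the grid (ℤ/δ)ⁿ. By Lemmas 3 and 4, at least (n−r)h bits are needed.

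This proves the claim when E>√n. Indeed, for a ≤ 1 we have rh ≤ 2 and 2 lg n ≤ 4 lg E. For a>1 we have rh ≤ lg(3a), so rh+2 lg n ≤ 2 lg E+2.

Now assume 5 ≤ E ≤ √n, and put μ=1/a=n/E ≥ E. We use only the items 0 and ℓ, written 0 and 1. The observation above gives:

> (∗) If two streams lead to the same state, then for each i ≤ n their numbers of ones among the last i symbols differ by less than μ.

Put g=⌊μ/8⌋ and L=⌈2μ⌉+2g. Then L ≤ 2.5μ, so 2L ≤ n.

**Claim.** For every binary word w, the words w0^L1^L y with |y|<L reach at least (g+1)² states.

The proof labels states by extremal symbol counts. This adapts the labels that Ajtai et al. [7] and Wang [8] use for layered branching programs to automata without a clock.

*Proof.* Let s_0 be the state after w0^L1^L. For a state s reachable from s_0 and b∈{0,1}, let m_b(s) be the least number of b's in a word leading from s_0 to s. Fix z,o∈{0,…,g}, and let

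$$Q=\{s:\ m_0(s)\le z,\ m_1(s)\le o\}.$$

Note that s_0∈Q.

Each s∈Q is reached from s_0 by a word with at most g zeros. The resulting stream has at least L−g ones among its last L symbols. The state s is also reached by a word with at most g ones, and that stream has at most L+g ones among its last 2L symbols. By (∗), *every* stream leading to a state in Q has

- (i) more than L−g−μ ≥ g+μ ones among its last L symbols, and
- (ii) fewer than L+g+μ ones among its last 2L symbols.

Suppose no state has (m_0,m_1)=(z,o). Then every s∈Q has a successor in Q: read 0 if m_0(s)<z, and otherwise read 1. So some word y of length L leads from s_0 into Q. By (i), y has more than g+μ ones. Then 1^L y has more than L+g+μ ones, contradicting (ii).

Hence some state has label exactly (z,o). It is reached from s_0 by a word with at most g ones, and by (i) that word is shorter than L. Different labels give different states. ∎

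We now vary w. Put

$$d=\lceil\mu/E\rceil,\qquad \rho=\lceil\mu\rceil+2d,\qquad k=\max\{0,\lfloor(n-3L)/\rho\rfloor\}.$$

Since μ/E ≥ 1, we have ρ ≤ μ(1+5/E). So n/ρ ≥ E−5 and k ≥ E−14.

Let w range over the 2^k concatenations of k runs, each 0^ρ or 1^ρ. For each w, use the Claim to choose (g+1)² words y reaching distinct states. Classify the pairs (w,y) by ⌊|y|/d⌋ and ⌊(number of ones in y)/d⌋. Since L/d ≤ 2.5E, there are at most 9E² classes.

Distinct pairs (w,y) and (w',y') in one class reach distinct states. If w=w', this holds by construction. Otherwise consider the last run in which w and w' differ, and the suffixes of the two streams that start at this run. Their lengths i and i' are at most kρ+3L ≤ n and differ by less than d. Their numbers of ones differ by more than ρ−d. So the numbers of ones among the last i symbols of the two streams differ by more than ρ−2d ≥ μ, and (∗) applies.

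The number of states is therefore at least 2^{E−14}(μ/8)²/(9E²). Its logarithm is E+2 lg n−4 lg E−O(1), and E ≥ nh by (2). ∎

## 4. The algorithm

We encode short blocks of the stream by boxes from a near-optimal cover. The main obstacle is that ℓ and δ can be enormous while their ratio is constant. Blocks must then be rounded before they can index a table, and rounding uses up part of the error allowance. Lemma 8 shows that suitable rounding costs almost no space.

### 4.1 Rescaling

The following reductions use the rounding and carrying idea of [1,3].

**Lemma 6.** For every integer q ≥ 1, Sum(n,ℓ,δ) reduces, with O(1) arithmetic operations per update or query,

(i) to Sum(n, ⌊(q+n)a⌋, q), with no extra space;

(ii) to Sum(n, ⌈(q+2)a⌉, q), with ⌈lg n⌉ extra bits.

*Proof.* Let σ be the true suffix sum and σ' the corresponding sum in the new stream. Let e be the integer answer for σ', so that e ≤ σ' ≤ e+q−1.

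(i) Put D=q+n and replace each item x by ⌊Dx/δ⌋. Then σ' ≤ Dσ/δ < σ'+n, so e ≤ Dσ/δ < e+D. Return δe/D.

(ii) Put D=q+2, and let Y_t be the prefix sums of the numbers ⌊nDx_t/δ⌋. Store Y_t mod n and emit ⌊Y_t/n⌋−⌊Y_{t−1}/n⌋, which is at most ⌈Da⌉. Then σ'−1 < Dσ/δ < σ'+2, so e−1 < Dσ/δ < e−1+D. Return δ(e−1)/D. ∎

### 4.2 From a cover to a data structure

**Lemma 7.** Let W,p,q,B be positive integers with q(p+1)^B ≤ √W. Let 𝒞 be a cover of K_B(p/q) by boxes with corners in (ℤ/q)^B. Then Sum(W,p,q) can be solved in O(1) worst-case time using

$$\frac WB\Big(\lg|\mathcal C|+O\big(\lg\lg W+\lg(1+p/q)\big)\Big)+O(\sqrt W\lg^2W)\ \text{ bits.}$$

*Proof.* Let Z_t be the prefix sums and T the current time. Block j consists of the times jB+1,…,jB+B. Its *anchor* is A_j=⌊Z_{jB}/q⌋. Its *pattern* consists of Z_{jB} mod q and its B items, packed into one mixed-radix integer below √W. The pattern determines the point

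$$(Z_{jB+s}/q-A_j)_{s=1}^B\in K_B(p/q).$$

One table maps each pattern to the index of a box containing this point. Another lists the corners of the at most √W boxes used. Since B ≤ lg W, these tables and the powers of p+1 take O(√W lg²W) bits.

We store the anchors in a two-level directory, as in [9,1]. Put F=⌈lg W⌉, G=⌈FBp/q⌉+1 and H=(W+2B)p+1. For each completed block containing a time in [T−W,T], keep

- its box index and A_j mod G;
- A_{j'} mod H for j'=F⌊j/F⌋, stored once for each value of j'.

These data fit in circular arrays with W/B+O(1) and W/(BF)+O(1) entries. Since 0 ≤ A_j−A_{j'} < G, they give A_j mod H in constant time.

For the current block J, keep its pattern padded with zeros, A_J modulo G and modulo H, the value Z_T−qA_J, and the position counters. This takes O(lg W) bits. An update changes O(1) fields and, at the end of a block, performs one table lookup.

For a query i, write T−i=jB+s with 1 ≤ s ≤ B. Look up coordinate c_s of the corner for block j, using the padded pattern if j=J. Then

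$$q(A_j+c_s)\le Z_{T-i}\le q(A_j+c_s)+q-1.$$

Return (Z_T−qA_J)+q(A_J−A_j)−qc_s−(q−1). The difference A_J−A_j is known because it lies in [0,H). Adding up the field sizes gives the space bound. ∎

Take p=q=1, B=⌊½ lg W⌋ and the 2^B boxes with integer corners that cover K_B(1). This recovers the exact *binary structure* of [1]. We only need that it uses W+O(W/√(lg 2W)) bits.

### 4.3 Rounding is almost free

**Lemma 8.** Let V ≥ 2^{(B+2r)h} be an integer, q=2(r+2)V and p=⌈(q+2)a⌉. Then

$$\tau(K_B(p/q))\le2\cdot2^{(B+2r)h},\qquad\text{where }h=h(a).$$

*Proof.* Put η=1/(2V). By Lemmas 3 and 4, K_B⁺(a) has a fractional cover of mass at most 2^{(B+2r)h} ≤ V. Replace each corner c by c−u**1**, where u is uniform in [0,1) and **1** is the all-ones vector. The mass is unchanged.

Fix S∈K_B(a). Since S+u**1**∈K_B⁺(a) for every u∈[0,1), the shifted boxes cover S with weight at least 1.

Now shrink every box to side 1−η, keeping its corner. For fixed c, the real numbers u with S+u**1**∈c+[0,1)^B form an interval [α,β). Shrinking replaces it by [α,β−η). Hence S loses weight at most ηV=½ in total. After doubling all weights, we have a fractional cover of K_B(a) by boxes of side 1−η.

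Finally,

$$p/q\le a\big(1+(2+r)/q\big)=a(1+\eta)\le a/(1-\eta).$$

So (1−η)K_B(p/q) ⊆ K_B(a). Scaling the cover by 1/(1−η) proves the lemma. ∎

### 4.4 Proof of Theorem 1(b)

Let λ_0 ≥ 16 be a sufficiently large constant.

**Case 1: a ≤ min(½, λ^{−1/4}).** Here m=E, and we use the chunking method of [1,3].

Apply Lemma 6(i) with q=n⌈E⌉. The new item bound p satisfies a ≤ p/q ≤ a(1+1/E) < 1. Put ν=⌊q/p⌋. Then

$$n/\nu=E\big(1+O(a+1/E)\big),\qquad \nu q\le2n^2.$$

Let Z_t be the new prefix sums, A_j=⌊Z_{jν}/q⌋ and J=⌊T/ν⌋. Feed the bits β_j=A_{j+1}−A_j to a binary structure with window ⌈n/ν⌉+1. Also keep T mod ν and Z_T−qA_J∈[0,2q). These two counters take 2 lg n+O(1) bits.

For a query, write T−i=jν+s with 0 ≤ s<ν. If j<J, two queries to the binary structure give A_J−A_j and β_j. If j=J, use ⌊Z_T/q⌋−A_J in place of β_j. Lemma 5, applied to Z/q, gives

$$Z_{T-i}\in[\,qA_j+\beta_jps,\ qA_j+\beta_jps+q\,).$$

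This answers the query. By (2), E ≤ (1+a)nh, so the space is as claimed.

**Case 2: λ ≥ λ_0 and λ^{−1/4} < a < 2^{λ^{1/4}}.** Here lg n=Θ(λ), r=O(λ^{1/4}), and κ lies between Ω(λ^{−1/4}) and O(λ^{1/4}). Take B=⌈λ^{7/16}/√κ⌉. Then

$$B=\Omega(\lambda^{5/16}),\qquad B\kappa=\Omega(\lambda^{5/16}),\qquad B^2\kappa=O(\lambda^{7/8}).$$

Take V=2^{⌈2κ(B+2r)⌉}, which is admissible in Lemma 8 because h ≤ 2κ. Let p and q be as in that lemma. Both have O(Bκ) bits, so

$$q(p+1)^B=2^{O(\lambda^{7/8})}\le\sqrt n.$$

By Lemmas 3 and 8, the greedy algorithm finds a cover 𝒞 of K_B(p/q) with

$$\lg|\mathcal C|\le(B+2r)h+O(\lg\lambda)=Bh+O(\kappa+\lg\lambda).$$

There are at most (2q+Bp)^B=n^{o(1)} candidate corners. So this one-time computation takes n^{o(1)} time, and it does not need the value of h.

Apply Lemma 6(ii), and then Lemma 7 with W=n. Since p/q ≤ 2a and h=Θ(κ), the space is

$$nh+O\Big(\frac nB(\kappa+\lg\lambda)+\sqrt n\lg^2n\Big)=nh\big(1+O(\lambda^{-1/4})\big).$$

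**Case 3: all remaining parameters.** Either a ≥ 2^{λ^{1/4}}, or λ<λ_0 and a>λ_0^{−1/4}. In both situations h=Ω(λ^{1/4}).

Lemma 6(ii) with q=1 leaves an exact problem with item bound p=⌈3a⌉. Store Z_t mod p for the last n+1 times. Feed the bits ⌊Z_t/p⌋−⌊Z_{t−1}/p⌋ to a binary structure with window n. Together these give every suffix sum in constant time. By (2), the space is

$$(n+1)\kappa+O(n)=nh\big(1+O(1/n+1/h)\big)=nh\big(1+O(\lambda^{-1/4})\big).$$

This proves (b).

**Uniformity.** If a ≤ 1, then nh ≥ E/2, so lg E=o(nh+lg n). If a>1, then h ≥ 1 and lg E ≤ lg n+h+1=o(nh). So the loss in (a) is of lower order.

In (b), if m ≥ √(lg n) then λ^{−1/4}=o(1). Otherwise nh ≤ E=m<√(lg n), and the excess is o(lg n). This completes the proof of Theorem 1. ∎

## 5. Evaluating the rate

Write a=k+θ, with k an integer and 0<θ<1. We use weights on two lattices, Λ_0=ℤ and Λ_1=ℤ+θ, one through each endpoint of [0,a].

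For 0<ω ≤ π/2, put φ(x)=π/4+ω(x−a/2), f_0=cos φ and f_1=sin φ. Then f_0²+f_1²=1 and f_1(a−x)=f_0(x). For b∈{0,1},

$$f_b(x)^2=f_b(x-y)f_b(x+y)+\sin^2(\omega y).\tag{3}$$

Give each x∈Λ_b∩[0,a] the weight f_b(x)². The total weight is

$$M=2\sum_{j=0}^k f_0(j)^2=\sum_{j=0}^k\big(1+\sin(\omega(a-2j))\big)=k+1+\frac{\sin(\omega\theta)\sin((k+1)\omega)}{\sin\omega}.$$

**Lemma 9.** h(a) ≥ lg(M/(1+2 sin²ω)).

*Proof.* Let a=p/q. Weight each path in P_n(a) by the product of the weights of its steps, where all other steps have weight zero. The total weight is Mⁿ. It suffices to show that each box has weight at most √q·(1+2 sin²ω)ⁿ.

Fix a corner c and put c_0=0. Let I_t be the set of q points of ℤ/q in [c_t,c_t+1). Let Q_t be the I_{t−1}×I_t matrix whose (u,v) entry is the weight of the step v−u. The weight of the box is the sum of one row of Q_1⋯Q_n. So it suffices to bound each spectral norm by 1+2 sin²ω.

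Let π_b: I_{t−1}→I_t be the bijection with π_b(u)−u∈Λ_b, and put z=c_{t−1}+c_t+1. For u∈I_{t−1} and v∈I_t we have |u+v−z| ≤ 1. Applying (3) with x=v−u and y=u+v−z gives

$$f_b(v-u)^2\le f_b(z-2u)\,f_b(2v-z)+\sin^2\omega.$$

For nonnegative unit vectors ξ and ζ, it follows that

$$\xi^{\mathsf T}Q_t\zeta\le\sum_{b,u}\big[\xi(u)f_b(z-2u)\big]\big[\zeta(\pi_bu)f_b(2\pi_bu-z)\big]+\sin^2\omega\sum_{b,u}\xi(u)\zeta(\pi_bu).$$

By Cauchy–Schwarz and f_0²+f_1²=1, the first sum is at most 1 and the second is at most 2. Since Q_t is nonnegative, this bounds its norm. ∎

**Lemma 10.** If 5ω²<2, then h(a) ≤ lg(M'/(1−5ω²/2)), where M'=M+2f_0(k+1)².

*Proof.* Put D_0={0,…,k+1} and D_1=a−D_0. Define a measure on corners as follows. Take u uniform in [0,1). For each t, choose b_t∈{0,1} and d_t∈D_{b_t} with weight f_{b_t}(d_t)². The corner is c_t=−u+d_1+⋯+d_t. The total mass is (M')ⁿ.

Fix S∈P_n(a), with steps x_t, and fix b∈{0,1}ⁿ. For each u there is a unique choice of d_t∈Λ_{b_t} such that S_t−c_t∈[0,1) for all t. With this choice, each S_t−c_t is uniform in [0,1).

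Write x_t=x⁻+γ, with x⁻∈Λ_{b_t} and 0 ≤ γ<1. Then d_t equals x⁻ with probability 1−γ and x⁻+1 with probability γ. Every value that occurs lies in D_{b_t}. By Jensen's inequality, b contributes at least ∏_t G_{b_t}(x_t) to the weight covering S, where

$$G_b(x)=|f_b(x^-)|^{2(1-\gamma)}\,|f_b(x^-+1)|^{2\gamma}\qquad(0^0=1).$$

Summing over b, the path S is covered with weight at least ∏_t (G_0(x_t)+G_1(x_t)).

For s,v ≥ 0, two applications of AM–GM give the standard reverse Young inequality

$$s^{2(1-\gamma)}v^{2\gamma}\ \ge\ 2sv-s^{2\gamma}v^{2(1-\gamma)}\ \ge\ (1-\gamma)s^2+\gamma v^2-(s-v)^2.$$

Take s=|f_b(x⁻)| and v=|f_b(x⁻+1)|, so that |s−v| ≤ ω. Since |(f_b²)''| ≤ 2ω², linear interpolation of f_b² over a unit interval has error at most ω²/4. Hence G_b ≥ f_b²−5ω²/4, and G_0+G_1 ≥ 1−5ω²/2.

Therefore τ(P_n) ≤ (M'/(1−5ω²/2))ⁿ, and Lemma 4 completes the proof. ∎

### Proof of Theorem 2

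Computability and h ≤ a were proved in Section 2.

**(a)** First let a=k+θ>1. As ω→0, M=(k+1)(1+θω+o(ω)), while 1+2 sin²ω=1+O(ω²). Lemma 9 with small ω gives h>lg(k+1).

For the upper bound, the increments of ⌊S_t⌋ along a path in K_n(a) lie in {0,…,k+1} and determine a box containing the path. If n(1−θ) ≥ 1, they cannot all equal k+1, because S_n<1+na ≤ n(k+1). So N(K_n)<(k+2)ⁿ, and h<lg(k+2).

If a<1 and 1/a is not an integer, then 1<ra<2. By (1) and the case just proved, h(a) ≥ h(ra)/r>1/r. Also h(a) ≤ a<1/⌊1/a⌋.

**(b)** Let a=k+½. In K_2(a) we have S_2∈[j,j+1) for some j∈{0,…,2k+1}.

- If j ≤ k, then S_1∈[0,j+1), and j+1 boxes suffice.
- If j>k, then S_1∈[j−a,a+1), and 2k+2−j boxes suffice.

Summing over j gives N(K_2) ≤ (k+1)(k+2).

Conversely, take the points (i,j) and (a−i,2a−j) for integers 0 ≤ i ≤ j ≤ k. These are (k+1)(k+2) points of P_2(a), and any two differ by at least 1 in some coordinate. Hence τ(P_2) ≥ (k+1)(k+2). Lemma 4 gives τ(P_2) ≤ 2^{2h} ≤ N(K_2), so equality holds throughout.

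**(c)** For integer a we already have h=lg(1+a). Otherwise take ω=π/(2(k+1)). Then

$$M=k+1+\frac{\sin(\omega\theta)}{\sin\omega}=1+a+O(\omega^2),\qquad f_0(k+1)^2=\sin^2\frac{\omega(1-\theta)}2=O(\omega^2).$$

Lemmas 9 and 10 give |h−lg(1+a)|=O(ω²)=O(a⁻²). ∎

## 6. What remains open

I do not have a closed form for h(a) at every ratio, although the algorithm attains h(a) at every ratio. Theorem 1 also leaves out the very coarse errors nℓ/5<δ<nℓ.
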